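\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pq}{\mathbf{P}}
\newcommand{\Eq}{\mathbf{E}}

\begin{document}

\title{Critical exponents of long-range epidemic spreading in a strongly disordered environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $d$-dimensional contact process with quenched disorder and infection rates decaying as $r^{-\alpha}$, $\alpha>d$. Renormalization arguments predict a critical dynamical exponent $z_c=\alpha$ and a survival probability $P(t)\sim t^{-d/\alpha}$. Simulations have supported this only for $\alpha\ge 3d/2$. We prove that $z\le\alpha$ up to and including the epidemic threshold, for arbitrary i.i.d.\ recovery rates. For strong disorder, such as dilution to a small density $p$, we prove that the threshold is of order $[p\ln(1/p)]^{-\alpha/d}$. At the threshold, both $P(t)$ and the mean number of infected sites lie between $t^{-d/\alpha-\delta}$ and $t^{-d/\alpha+\delta}$, with $\delta=O(1/\ln(1/p))$. This holds for every $d$ and every $\alpha>d$. Hence the critical process dies out, and the transition is not of mean-field type even where weak disorder is irrelevant. The exact equality $z_c=\alpha$ at fixed $p$ remains open.
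\end{abstract}

\maketitle

\section{Introduction}

In the contact process \cite{harris,liggett}, active sites of a lattice infect other sites and recover spontaneously. A threshold in the infection rate separates extinction from survival. Two modifications are known to change this transition. Infection rates decaying as $r^{-\alpha}$ produce $\alpha$-dependent exponents, which take their mean-field values for $\alpha<3d/2$ or $d>4$ \cite{janssen}. Quenched disorder produces long-lived rare regions and a Griffiths phase \cite{noest,hiv}.

Juh\'asz, Kov\'acs and Igl\'oi \cite{jki} combined the two. From a phenomenological argument and an approximate strong-disorder renormalization group (SDRG), they concluded that the dynamical exponent $z$ tends to $\alpha$ at the threshold. They also found that, there, the survival probability is $t^{-d/\alpha}$ up to logarithms and surviving clusters have logarithmic mass. The SDRG was later extended to a three-dimensional quantum model \cite{kji} and to the active phase \cite{juhasz,jk}.

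These results are not rigorous, and the range in which they apply is unsettled. The SDRG gives the same fixed point for all $\alpha>d$. However, the simulations of Ref.~\cite{jki} looked mean-field for $\alpha<3d/2$, where the Harris criterion makes weak disorder irrelevant, and the effect of strong disorder was left open. Ref.~\cite{jk} expects mean-field behavior in that range and for all $\alpha$ when $d\ge4$. Rigorous work on contact processes in random environments has mainly given conditions for survival or extinction \cite{bds,liggett92,klein,nv,gomes}. We know of no earlier rigorous estimate of the critical exponents of the present model.

Here we determine these exponents for the process itself, up to an error that vanishes as the disorder becomes strong. The result holds in all dimensions and for all $\alpha>d$, so it excludes mean-field behavior at strong disorder. We also obtain the order of the threshold and an explicit form of the Griffiths exponent. The main idea is that rare regions with $z$ close to $\alpha$ leave little room for anything else: a cluster of large mass would bind them together and make the process supercritical.

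Section \ref{model} defines the model and states the main theorem. In Sec.~\ref{rule} the SDRG decimation rule is proved as an inequality. Section \ref{griffiths} establishes $z\le\alpha$, and Sec.~\ref{scaling} bounds the critical decay in terms of $\alpha-z$. Strong disorder is treated in Sec.~\ref{strong}, and Sec.~\ref{discussion} discusses the results. The bound on cluster masses is proved in the Appendix.

\section{The model}
\label{model}

An active site $x\in\mathbb Z^d$ recovers at rate $\mu_x$ and activates $y\ne x$ at rate
\begin{equation}
\lambda_{xy}=\lambda\Lambda_{xy}|x-y|^{-\alpha},\qquad \alpha=d+\sigma>d,\quad \lambda>0 .
\end{equation}
The $\Lambda_{xy}=\Lambda_{yx}$ are i.i.d.\ in $[1,K]$. The $\mu_x$ are i.i.d.\ in $(0,\infty]$ and independent of them. A site with $\mu_x=\infty$ is removed and is never active. We write $\PP$ and an overbar for the disorder, and $\Pq,\Eq$ for the dynamics in a fixed environment. We put
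\[
\theta=d/\alpha,\qquad B_L=[-L,L]^d\cap\mathbb Z^d .
\]

We use the graphical construction \cite{liggett}, with Poisson recovery marks on sites and Poisson arrows between them. A \emph{path} moves forward in time, may follow arrows, and avoids recovery marks. Let $\xi_t^{x,V}$ be the set reached at time $t$ by paths from $(x,0)$ that stay in $V$, and let $\xi^x_t=\xi_t^{x,\mathbb Z^d}$. Since the rates are symmetric, reversing time and all arrows preserves the law of the construction (self-duality).

The observables are
\begin{equation}
P(t)=\overline{\Pq(\xi_t^0\ne\emptyset)},\qquad N(t)=\overline{\Eq|\xi_t^0|},\qquad N_s(t)=N(t)/P(t),
\end{equation}
and the threshold is $\lambda_c=\sup\{\lambda:P(\infty)=0\}$.

The \emph{lifetime} $\tau(V)$ of a finite set $V$ is the mean extinction time of the process confined to $V$ and started fully active. It increases with $V$. Restarting the process after each time $u$ gives the standard bound \cite{mmvy}
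\begin{equation}
\Pq(\text{no path in $V$ spans a given time interval of length }u)\le u/\tau(V).
\label{span}
\end{equation}
As in Ref.~\cite{jki}, the dynamical exponent is defined by the lifetimes of rare regions. We let $z=z(\lambda)$ be the supremum of all $z'>0$ such that
\begin{equation}
\PP\big(\tau(B_{\ln^2T})\ge T\big)\ge T^{-d/z'}\quad\text{for all large }T,
\label{zdef}
\end{equation}
with $z=0$ if there is none.

We call the disorder \emph{strong} if slow sites are rare and carry most of the mean recovery time:
\begin{equation}
p:=\PP(\mu_0\le1)>0\ \text{ is small},\qquad \overline{\mu_0^{-1}}+\overline{\mu_0^{-\theta}}\le Kp .
\label{S}
\end{equation}
With a suitable $K$ independent of $p$, this includes:
\begin{itemize}
\item dilution to density $p$, the type of disorder simulated in Ref.~\cite{jki};
\item binary disorder with rates $1$ and $p^{-\alpha/d}$;
\item $\ln\mu_0$ uniform on $[-1,1/p-1]$.
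\end{itemize}

\begin{theorem}
\label{main}
For every $d\ge1$, $\alpha>d$ and $K$ there are $p_0,c,C>0$ with the following property. Assume (\ref{S}) with $p\le p_0$, and put $X=\ln(1/p)$ and $\delta=C/X$.

(a) The threshold satisfies $c\,(pX)^{-\alpha/d}\le\lambda_c\le C\,(pX)^{-\alpha/d}$.

(b) At $\lambda=\lambda_c$ we have $\alpha-\delta\le z\le\alpha$ and, for all large $t$,
\begin{equation}
t^{-d/\alpha-\delta}\le P(t)\le N(t)\le t^{-d/\alpha+\delta}.
\end{equation}
In particular $N_s(t)\le t^{2\delta}$ and $P(\infty)=0$. Almost surely, $L^{\alpha-\delta}\le\tau(B_L)\le L^{\alpha+o(1)}$ as $L\to\infty$.

(c) For $1/p\le\lambda\le\lambda_c$ and all large $t$,
\begin{equation}
\left|\frac{\ln P(t)}{\ln t}+\frac{\ln(1/p)}{\ln\lambda}\right|\le\frac{C\ln X}{X}.
\end{equation}
\end{theorem}

Sections \ref{rule}--\ref{scaling} and the Appendix do not assume (\ref{S}). There the constants $c,C$ may depend on all parameters, but not on lengths or times.

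\section{The decimation rule as an inequality}
\label{rule}

In the SDRG, two clusters with recovery rates $\mu,\mu'$ and mutual infection rate $\kappa\gg\mu,\mu'$ are merged into one with recovery rate $2\mu\mu'/\kappa$ \cite{hiv}. One direction of this rule holds exactly, for arbitrary sets and with no separation of scales. Schapira and Valesin \cite{sv} proved a product inequality for subtrees of a tree, with a correction that is polynomial in the volume. Long-range infection lets us avoid that correction.

\begin{lemma}
\label{glue}
If $A,B$ are disjoint finite sets and $\lambda_{xy}\ge\kappa$ for all $x\in A$, $y\in B$, then
\begin{equation}
\tau(A\cup B)\ge\frac{\kappa}{2}\,\tau(A)\,\tau(B).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\tau(A),\tau(B)>0$. Run the process confined to $A$, restarting it fully active whenever it dies. The death times form a renewal process $\Pi_A$ whose gaps have a density and mean $\tau(A)$. In each gap choose a path in $A$ that spans it, and call it the current path of $A$. Do the same for $B$. The two constructions are independent of each other and of the arrows between $A$ and $B$.

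Let $u<v$ be consecutive points of $\Pi_A\cup\Pi_B$ that belong to different sets. Call $(u,v)$ a \emph{failure} if, during this interval, no arrow leads from the current path of the set dying at $v$ to the current path of the other set. Its conditional probability is at most $e^{-\kappa(v-u)}$. By the key renewal theorem, the bounded function $a\mapsto\Eq\sum_{b\in\Pi_B}e^{-\kappa|a-b|}$ tends to $2/[\kappa\tau(B)]$ as $a\to\infty$. Summing over $a\in\Pi_A$, the mean number of failures in $[0,W]$ is at most
\[
\frac{(2+o(1))\,W}{\kappa\,\tau(A)\,\tau(B)} .
\]

Now start $A\cup B$ fully active at time $u_0$, and suppose that $(u_0,v_0]$ contains no failure. We claim that at each point $v\in(u_0,v_0]$ of $\Pi_A\cup\Pi_B$, the current path of the set not dying at $v$ is active. This is clear at the first point, and we continue by induction. If the preceding point belongs to the same set as $v$, the path in question has not changed. Otherwise, the path that ends at $v$ was active at the preceding point and has activated it by an arrow. Thus the process is alive at $v_0$.

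Every gap of $\Pi_{A\cup B}$ therefore contains a failure. The mean number of these gaps in $[0,W]$ is $(1+o(1))W/\tau(A\cup B)$, and the lemma follows.
\end{proof}

\section{Rare regions in the Griffiths phase}
\label{griffiths}

We first show that one box with a long lifetime gives a lower bound on $z$. Put $c_1=\frac12(14\sqrt d)^{-\alpha}$.

\begin{lemma}
\label{seed}
Let $\ell\ge1$, $q=\PP(\tau(B_\ell)\ge u)>0$ and $y=c_1\lambda\ell^{-\alpha}u>1$. Then $d/z\le\ln(1/q)/\ln y$.
\end{lemma}

\begin{proof}
Put $a=c_1\lambda\ell^{-\alpha}$. Consider a row of $k$ adjacent translates of $B_\ell$, each with lifetime at least $u$. We claim that its lifetime is at least $k^\alpha y^k/a$. This holds for $k=1$.

For $k\ge2$, split the row into $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$ boxes, so that $k_1k_2\ge2k^2/9$. The row has diameter at most $3\sqrt d\,\ell k$. Lemma \ref{glue} and induction give a lifetime of at least
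\[
\tfrac12\lambda\,(3\sqrt d\,\ell k)^{-\alpha}(k_1k_2)^\alpha\, y^k/a^2\ \ge\ k^\alpha y^k/a .
\]
Such a row occurs with probability $q^k$. For $k=\lceil\ln(aT)/\ln y\rceil$ and large $T$, it fits into $B_{\ln^2T}$ and has lifetime at least $T$.
\end{proof}

We also need the fact that large boxes contain rare regions. If $0<z'<z$, then for some $c>0$ and all large $L$,
\begin{equation}
\PP\big(\tau(B_L)<L^{z'}\big)\le e^{-L^c}.
\label{common}
\end{equation}
Indeed, take $T=L^{z'}$ and $z'<z''<z$. The box $B_L$ contains $L^{d-o(1)}$ disjoint translates of $B_{\ln^2T}$. Independently, each has lifetime at least $T$ with probability at least $L^{-dz'/z''}$.

The next theorem makes the phenomenological bound of Ref.~\cite{jki} rigorous and extends it to the threshold itself.

\begin{theorem}
\label{upperz}
Let $\lambda\le\lambda_c$. For all $\ell\ge1$ and $u>0$,
\begin{equation}
\PP\big(\tau(B_\ell)\ge u\big)\le\big(c_1\lambda\ell^{-\alpha}u\big)^{-\theta}.
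\label{apriori}
\end{equation}
Consequently $z\le\alpha$, and $\tau(B_L)\le L^{\alpha+o(1)}$ almost surely. If $z>0$, then also $P(t)\ge t^{-d/z-o(1)}$, and $\tau(B_L)\ge L^{z-o(1)}$ almost surely.
\end{theorem}

\begin{proof}
We show that $z>\alpha$ implies survival, by passing the infection along ever deeper traps (compare Ref.~\cite{nv}). Choose $\alpha<\beta<z'<z$, and let $A_n=2^{n+2}e_1+B_{2^n}$. These boxes are disjoint. By (\ref{common}), almost surely $\tau(A_n)\ge2^{nz'}$ for all large $n$.

Take $n_0$ large and put $t_n=\sum_{n_0\le k<n}2^{\beta k}$. By (\ref{span}), $A_n$ contains a path spanning $[t_n,t_{n+2}]$, except with probability $C2^{-n(z'-\beta)}$. Given these paths, an arrow leads from the $n$th to the next one during $[t_{n+1},t_{n+2}]$, except with probability $\exp(-c2^{n(\beta-\alpha)})$. For large $n_0$ these probabilities sum to less than one. So an infinite path exists with positive probability, and translation invariance gives $P(\infty)>0$.

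Thus $z\le\alpha$ for $\lambda<\lambda_c$, and Lemma \ref{seed} yields (\ref{apriori}) there. In each environment $\tau(B_\ell)$ is continuous in $\lambda$, so (\ref{apriori}) extends to $\lambda_c$. Taking $\ell=\ln^2T$ and $u=T$ gives $z(\lambda_c)\le\alpha$.

The almost sure bounds follow from (\ref{apriori}) and (\ref{common}), by the Borel--Cantelli lemma along $L=2^n$ and monotonicity in $L$. Finally, take $T=2t$. On the event in (\ref{zdef}), the bound (\ref{span}) gives $\sum_{x\in B_{\ln^2T}}\Pq(\xi^x_t\ne\emptyset)\ge1/2$. Averaging over the disorder gives the lower bound on $P(t)$.
\end{proof}

\section{Scaling at criticality}
\label{scaling}

A bound on the lifetimes of boxes does not by itself bound $P(t)$, since the infection could survive by spreading. We now control this when $z$ is close to $\alpha$.

\begin{theorem}
\label{decay}
Put $\zeta=\min(1,\sigma/2)$. If $\lambda\le\lambda_c$ and $\alpha-z<\zeta/4$, then
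\begin{equation}
N(t)\le t^{-\theta+12(\alpha-z)/\zeta+o(1)} .
\end{equation}
\end{theorem}

\subsection{The mass sustained by a source}

Let the process in a finite set $V$ start empty, and let each site $y$ also be activated spontaneously at rate $h(y)$. Write $h(A)=\sum_{y\in A}h(y)$. By self-duality, the mean number of active sites at time $t$ is
\begin{equation}
m_t(V,h)=\sum_{w\in V}\Eq\Big[1-\exp\Big(-\int_0^th(\xi_u^{w,V})\,du\Big)\Big].
\label{mass}
\end{equation}
This increases with $t$, $V$ and $h$, and $m_t(V,ah)\le a\,m_t(V,h)$ for $a\ge1$. A permanent source at $x$ is represented by $h^x(y)=(1+|x-y|)^{-\alpha}$.

\begin{lemma}
\label{masslemma}
Let $\lambda\le\lambda_c$, $z>0$ and $\epsilon>\alpha-z$. For every $k$,
\[
\PP\big(m_{L^\sigma}(B_L,h^0)>L^\epsilon\big)=O(L^{-k}).
\]
\end{lemma}

The proof is in the Appendix. Its idea is that a mass $L^\epsilon$ connects to any neighboring box of size $L$ in a time $L^{\alpha-\epsilon}$. This is shorter than the typical lifetime $L^{z}$ of such a box. One massive cluster can therefore bind many boxes together, and the resulting lifetime is too long for (\ref{apriori}). In homogeneous long-range percolation, cluster sizes have been bounded in a similar spirit, by showing that larger ones would force supercriticality \cite{hutchcroft}.

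\subsection{Proof of Theorem \ref{decay}}

Fix $\alpha-z<\epsilon<\zeta/4$. For integer $L$ put
\[
M_L=1+\max_{x\in B_L}m_{L^\sigma}(B_L,h^x).
\]
We have $B_L\subset x+B_{2L}$ for $x\in B_L$, and $M_L\le CL^d$. Lemma \ref{masslemma} therefore gives
\begin{equation}
\PP(M_L>CL^\epsilon)=O(L^{-k})\ \text{ for all }k,\qquad \overline{M_L^2}\le CL^{2\epsilon}.
\label{ML}
\end{equation}
Let $1\le t\le L^\sigma$, and write $n_u(x)=\Eq|\xi_u^{x,B_L}|$ and $\pi_u=\Pq(\xi_u^{0,B_L}\ne\emptyset)$.

\emph{Step 1: a single seed.} The total infection rate out of a site is bounded, so $n_u(x)\le Cn_{u-v}(x)$ for $0\le v\le\min(1,u)$. The source $h^x$ activates $x$ at rate one. Hence $m_u(B_L,h^x)\ge\int_0^1e^{-v}n_{u-v}(x)\,dv$ for $u\ge1$. Together these give
\begin{equation}
n_u(x)\le CM_L\qquad(x\in B_L,\ u\le t).
\label{one}
\end{equation}
By the Markov property, $n_t(0)\le CM_Ln_u(0)$ for all $u\le t$. Therefore
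\begin{equation}
n_t(0)\le\frac{CM_L}{t}\int_0^tn_u(0)\,du .
\label{avg}
\end{equation}

\emph{Step 2: survival in a box.} Let $1\le u\le t$. In the expression (\ref{mass}) for $m_u(B_{3L},h^0)$, keep only $w\in B_{2L}$ and confine the process from $w$ to $w+B_L$. Translation invariance gives
\[
\overline{M_{3L}}\ge\overline{\Eq\sum_{x\in B_{2L}}\Big[1-\exp\Big(-\int_0^uh^x(\xi_v^{0,B_L})\,dv\Big)\Big]} .
\]
If $\xi_u^{0,B_L}\ne\emptyset$, there is a path $\gamma(v)\in\xi_v^{0,B_L}$, $v\le u$. By Jensen's inequality, the sum is then at least
\[
\frac1u\int_0^u\sum_{x\in B_{2L}}\big[1-e^{-u\,h^x(\gamma(v))}\big]\,dv\ \ge\ c\,u^\theta .
\]
The last step holds because each $x$ with $|x-\gamma(v)|\le u^{1/\alpha}\le L$ contributes at least $1-\exp(-2^{-\alpha})$. Hence
\begin{equation}
\overline{\pi_u}\le CL^\epsilon u^{-\theta}.
\label{pi}
\end{equation}

\emph{Step 3: the number of active sites in a box.} Let $\mathcal N_w$ be the amount of time in $[0,t]$ during which $0\in\xi_u^{w,B_L}$. By self-duality, $\int_0^tn_u(0)\,du=\sum_w\Eq\,\mathcal N_w$.

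At the moment this occupation time reaches one, make all of $B_L$ active. By self-duality again, the origin is active a time $u$ later with probability $\pi_u$. Thus
\[
\Eq\,\mathcal N_w\le\Eq[\min(\mathcal N_w,1)]\Big(1+\int_0^t\pi_u\,du\Big).
\]
Since $\min(a,1)\le2(1-e^{-a})$ and $h^0(0)=1$, Eq.~(\ref{mass}) gives $\sum_w\Eq\min(\mathcal N_w,1)\le2M_L$. With (\ref{avg}) we obtain
\[
n_t(0)\le \frac{CM_L^2}{t}\Big(1+\int_0^t\pi_u\,du\Big).
\]
We now average, using (\ref{pi}) where $M_L\le CL^\epsilon$, and using (\ref{ML}) with $n_t(0)\le|B_L|$ elsewhere. The result is
\begin{equation}
\overline{\Eq|\xi_t^{0,B_L}|}\le CL^{3\epsilon}t^{-\theta}.
\label{box}
\end{equation}

\emph{Step 4: removing the box.} Let $R\in\{L,\dots,2L-1\}$. A site of $\xi_t^{0,B_{4L}}\setminus\xi_t^{0,B_{2L}}$ is reached by a path that leaves $B_R$. Summing over the exit arrow and using (\ref{one}) in $B_{4L}$,
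\[
\Eq|\xi_t^{0,B_{4L}}|-\Eq|\xi_t^{0,B_{2L}}|\le CM_{4L}\int_0^t\sum_{x\in B_R,\;y\notin B_R}\lambda_{xy}\,\Pq(x\in\xi_u^{0,B_{4L}})\,du .
\]
Average this over $R$. A given pair $x,y$ appears for a fraction at most $\min(1,|x-y|/L)\le(|x-y|/L)^\zeta$ of the values of $R$. Also $\sum_y\lambda_{xy}|x-y|^\zeta\le C$, because $\zeta<\sigma$. Using (\ref{one}) once more, the difference is at most $CtL^{-\zeta}M_{4L}^2$.

Apply this with $2^jL$ in place of $L$ and sum over $j\ge0$. By (\ref{ML}) and (\ref{box}),
\[
N(t)\le CL^{3\epsilon}t^{-\theta}+CtL^{2\epsilon-\zeta}.
\]
The choice $L=\lceil t^{4/\zeta}\rceil$ satisfies $t\le L^\sigma$ and makes the last term $O(1/t)$. Letting $\epsilon\downarrow\alpha-z$ proves the theorem. \qed

\section{Results for strong disorder}
\label{strong}

We now assume (\ref{S}) with $p$ small, and constants depend only on $d,\alpha,K$. We first show that $\lambda_c$ is large. We then show that at such values of $\lambda$, chains of slow sites already have $z$ close to $\alpha$.

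\subsection{Extinction}

The next proof delays recoveries, as Bhamidi, Nam, Nguyen and Sly did on trees \cite{bnns}. It then takes fractional moments, a method that comes from localization theory \cite{am}.

\begin{lemma}
\label{tree}
There is $c_2>0$ such that, if $\theta<s\le1$ and $p\lambda^s\le c_2(s-\theta)$, then $P(t)\le Ct^{-s}$.
\end{lemma}

\begin{proof}
Confine the process to a finite set containing the origin, which we may assume is not removed. Use the same graphical construction to grow a tree $\mathsf T$, starting from the root $0$. An arrow from $x\in\mathsf T$ to $y\notin\mathsf T$ attaches $y$ as a child of $x$. A recovery mark deletes a vertex only if it has no children. The active set always remains inside $\mathsf T$.

Add a transition from $\emptyset$ to $\{0\}$ at rate one. The resulting chain satisfies detailed balance with weights $w(\emptyset)=1$ and
\[
w(\mathsf T)=\frac1{\mu_0}\prod_{(x\to y)\in\mathsf T}\frac{\lambda_{xy}}{\mu_y}.
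\]
Its mean time to reach $\emptyset$ from $\{0\}$ is therefore $Z=\sum_{\mathsf T\ne\emptyset}w(\mathsf T)$. The survival probability is at most $\min(1,Z/t)\le t^{-s}\sum_{\mathsf T\neq\emptyset}w(\mathsf T)^s$.

By (\ref{S}), $v:=\overline{\mu_0^{-s}}\le Kp$. For small enough $c_2$ it follows that
\[
b:=v\,(K\lambda)^s\sum_{x\ne0}|x|^{-\alpha s}\le\frac{Cp\lambda^s}{s-\theta}\le\frac1e .
\]
Each site occurs at most once in a tree, so the average over recovery rates factorizes. Trees of depth at most $k$ contribute at most $v\Phi_k$ to $\sum\overline{w(\mathsf T)^s}$, where $\Phi_0=1$ and $\Phi_{k+1}=e^{b\Phi_k}$. By induction $\Phi_k\le e$. The bound is uniform in the confining set, so it holds on $\mathbb Z^d$.
\end{proof}

Take $s=\theta+1/X$ and $\lambda^\theta=c/(pX)$. Then $\lambda^{1/X}\le e^{1/\theta}$, so the lemma applies if $c$ is small. This proves the lower bound in Theorem \ref{main}(a).

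\subsection{Chains of slow sites}

Call $x$ slow if $\mu_x\le1$, and suppose that $x_0=0$ is slow. Given $x_{i-1}$, inspect the layers
\[
x_{i-1}+\{(r,v):v\in\mathbb Z^{d-1},\ \|v\|_\infty\le r\},\qquad r=1,2,\dots
\]
Let $R_i$ be the first $r$ whose layer contains a slow site, and let $x_i$ be the lexicographically first such site. No site is inspected twice, so the $R_i$ are i.i.d.

Define $j_i$ by $2^{j_i-1}\le R_i<2^{j_i}$, and put $J=\lfloor X/(d\ln2)\rfloor$. The layers with $r<2^{j-1}$ contain at most $2^{dj}$ sites, and those with $2^{j-1}\le r<2^j$ contain at least $2^{d(j-1)}$. Since $p2^{dJ}\le1$,
\begin{equation}
\PP(j_i=j)\ge c\,p\,2^{dj}\qquad(1\le j\le J).
\label{shell}
\end{equation}

Consider the first $k$ links $(x_{i-1},x_i)$. Insert them in order of increasing $j_i$, with some rule for ties. Let $n_i$ be the number of links in the connected piece formed when link $i$ is inserted. This piece has diameter at most $\sqrt d\,n_i2^{j_i}$. A slow site has lifetime at least one, so Lemma \ref{glue} applied at each insertion gives
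\begin{equation}
\tau(\{x_0,\dots,x_k\})\ge\prod_{i=1}^k\tfrac12\lambda\big(\sqrt d\,n_i2^{j_i}\big)^{-\alpha}.
\label{chain}
\end{equation}

To count good sequences, draw $(j_1,\dots,j_k)$ uniformly from $\{1,\dots,J\}^k$ and break ties uniformly. The insertion order is then a uniform permutation. Write $n_i=1+l_i+r_i$, where $l_i$ and $r_i$ count the links of the piece on either side of link $i$. The event $r_i\ge m$ has probability at most $1/(m+1)$. So the mean of $\ln(1+r_i)$ is at most $\sum_{m\ge1}1/[m(m+1)]=1$, and the mean of $\ln n_i$ is at most $2$.

Put $\bar\jmath=(J+1)/2$. By the Markov and Chebyshev inequalities, for $k\ge4J^2$ at least $J^k/4$ sequences admit a rule for ties with
\[
\sum_i\ln n_i\le4k,\qquad\Big|\sum_ij_i-k\bar\jmath\,\Big|\le k .
\]
Combining this with (\ref{shell}) and (\ref{chain}),
\[
\PP\Big(\tau(B_{k2^J})\ge\big(c\lambda2^{-\alpha\bar\jmath}\big)^k\Big)\ge\frac p4\big(c\,pJ2^{d\bar\jmath}\big)^k .
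\]
If $c\lambda2^{-\alpha\bar\jmath}>1$, we may take $k$ proportional to $\ln T$ in (\ref{zdef}). This gives
\[
\frac dz\le\frac{-\ln(c\,pJ2^{d\bar\jmath})}{\ln(c\lambda2^{-\alpha\bar\jmath})}.
\]
Write $\lambda^\theta=D/(pX)$ and $Y=X/2-\ln X$. Since $d\bar\jmath\ln2=X/2+O(1)$ and $\ln J=\ln X+O(1)$, there is a constant $C_0$ such that
\begin{equation}
\frac\alpha z\le\frac{Y+C_0}{Y+\ln D-C_0}
\label{zbound}
\end{equation}
whenever the denominator is positive.

\subsection{Proof of Theorem \ref{main}}

If $\ln D>2C_0$, then (\ref{zbound}) gives $z>\alpha$, so $\lambda>\lambda_c$ by Theorem \ref{upperz}. This completes the proof of (a).

At $\lambda_c$ we have $D\ge c$ by (a), so (\ref{zbound}) gives $\alpha-z\le C/X$. For small $p$ this is less than $\zeta/4$. Theorems \ref{upperz} and \ref{decay} then give (b), after increasing $C$.

For (c), apply Lemma \ref{seed} with $\ell=u=1$ and $q\ge p$. It gives
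\[
\frac dz\le \frac{X}{\ln(c_1\lambda)}\le \frac X{\ln\lambda}+\frac CX,
\]
and Theorem \ref{upperz} yields the lower bound on $P(t)$.

For the upper bound put $s=(X-2\ln X)/\ln\lambda<1$, so that $p\lambda^s=X^{-2}$. If $s\ge\theta+1/X$, Lemma \ref{tree} gives $P(t)\le Ct^{-s}$. Otherwise $X/\ln\lambda\le\theta+(2\ln X+1)/X$, and the bound follows from (b) because $P(t)$ increases with $\lambda$. \qed

\section{Discussion}
\label{discussion}

We have shown that the power laws predicted in Ref.~\cite{jki} for the lifetime, the survival probability and the number of active sites are asymptotically exact at strong disorder. The estimates hold at the true threshold and for arbitrarily long times.

Mean-field theory would give $P(t)\sim1/t$ and $N(t)\sim1$. For small $p$, Theorem \ref{main}(b) excludes both, for every $d$ and every $\alpha>d$. Hence the mean-field behavior expected for $\alpha<3d/2$ and for $d\ge4$ \cite{jk} cannot hold at all disorder strengths. If it holds at weak disorder, as the Harris criterion suggests, then the universality class changes with the strength of the disorder. A takeover by rare regions of this kind has been discussed heuristically in Ref.~\cite{vh}.

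Parts (a) and (c) describe the inactive phase. Rescaling by the typical distance between slow sites would suggest $\lambda_c\sim p^{-\alpha/d}$. The extra logarithm arises because all $J\sim\ln(1/p)$ dyadic link lengths contribute equally to the rare regions. For $1/p\le\lambda\le\lambda_c$, the Griffiths exponent is $d\ln\lambda/\ln(1/p)$ up to a small error, so it rises from $d$ to $\alpha$.

Several predictions remain unproved. We have not shown that $z(\lambda_c)=\alpha$ exactly at fixed $p$. By Theorems \ref{upperz} and \ref{decay}, that single equality would imply $P(t)=t^{-d/\alpha+o(1)}$ and $N_s(t)=t^{o(1)}$, at any strength of disorder. We do not obtain the logarithmic corrections, the growth of the spatial spread, or the essential singularity of the density \cite{juhasz,jk}. We have also not evaluated $p_0$, so Theorem \ref{main} makes no claim about the moderate dilutions used in simulations.

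\appendix
\section{Proof of Lemma \ref{masslemma}}

The mass is at most $|B_L|$, so we may assume $\epsilon\le d$. We also take $L$ to be a large integer. Choose $0<z'<z$ such that $2\eta:=\epsilon-\alpha+z'>0$, and put
\[
t=L^\sigma,\qquad T=L^{z'},\qquad W=TL^{-\eta}=L^{\alpha-\epsilon+\eta}.
\]
Then $W\ge tL^\eta$. Let $H=B_{\ln^2T}$ and $V=B_L\setminus H$.

\emph{Removing the center.} For $x\in H$ and $y\in V$, the ratio $\lambda_{xy}/h^0(y)$ lies between $(\ln L)^{-C}$ and $(\ln L)^C$. Put $g=(\ln L)^{-C}h^0$, so that $g(y)\le\lambda_{xy}$. Keeping $H$ permanently active can only increase the mass. Hence
\[
m_t(B_L,h^0)\le|H|+m_t\Big(V,\,h^0+\sum_{x\in H}\lambda_{x\,\cdot}\Big)\le(\ln L)^{C'}\big[1+m_t(V,g)\big].
\]
It therefore suffices to bound the probability of
\[
\mathcal E=\{m_t(V,g)\ge L^{\epsilon-\eta/2}\}.
\]
This event depends only on the environment inside $V$.

\emph{Adding traps.} Fix $n\ge1$; below, $c_n$ and $C_n$ may depend on $n$. Let $A_i=3Li\,e_1+B_L$ for $i=1,\dots,n$. Let $\mathcal F$ be the event that $\mathcal E$ occurs and that each of $H,A_1,\dots,A_n$ has lifetime at least $T$. All these sets are disjoint from each other and from $V$. By (\ref{zdef}) and (\ref{common}),
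\begin{equation}
\PP(\mathcal F)\ge2^{-n}L^{-d}\,\PP(\mathcal E).
\label{F}
\end{equation}
We fix an environment in $\mathcal F$ and show that its lifetime is very long.

\emph{Transmission through $V$.} Choose $\kappa=c_nL^{-\alpha}$ so small that $2\kappa t|B_L|\le1$ and all rates between $V$ and the $A_i$ are at least $\kappa$. Condition on the marks and arrows inside $H$ and inside each $A_i$. Suppose that a path $\gamma_0$ in $H$ and a path $\gamma$ in some $A_i$ span a common time interval of length $2t$.

Arrows from $\gamma_0$ activate the sites of $V$ at rates at least $g$, and we thin them to exactly $g$. Let $\mathcal V$ be the space-time volume of the resulting activity in $V$ during the interval. Then $\Eq\mathcal V\ge t\,m_t(V,g)$ and $\kappa\mathcal V\le1$. So $\gamma_0$ infects $\gamma$ with probability at least
\[
\Eq\big[1-e^{-\kappa\mathcal V}\big]\ge\tfrac12\kappa t\,m_t(V,g).
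\]
By time reversal, the same bound holds for transmission from $\gamma$ to $\gamma_0$.

Disjoint time intervals give independent trials. If the two paths span a common interval of length $W$, there are at least $W/(4t)$ trials. Transmission in a given direction then fails with probability at most
\begin{equation}
\exp\big[-\kappa W m_t(V,g)/8\big]\le\exp(-c_nL^{\eta/2}).
\label{transfer}
\end{equation}

\emph{The lifetime of the union.} We use overlapping time windows, as in Ref.~\cite{sv}. Divide time into stages $I_0,I_1,\dots$ of length $2nW$. For each $j$ we require three things.
\begin{enumerate}
\item Some $A_i$ contains a path $\gamma_j$ spanning $I_j\cup I_{j+1}$. By (\ref{span}) and independence of the boxes, this fails with probability at most $(4nW/T)^n$.
\item One of the $n$ consecutive subintervals of length $2W$ of $I_{j+1}$ is spanned by a path in $H$. This fails with probability at most $(2W/T)^n$.
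\item The path $\gamma_j$ infects this path in $H$ during the first half of the subinterval, and the path in $H$ infects $\gamma_{j+1}$ during the second half. Given the paths, each of these transmissions fails with probability at most (\ref{transfer}).
\end{enumerate}
While these requirements hold, the activity passes from $\gamma_j$ to $\gamma_{j+1}$. Since $W/T=L^{-\eta}$, each stage fails with probability at most $C_nL^{-n\eta}$. With probability at least $1/2$ the activity thus lasts for $c_nL^{n\eta}$ stages. All the sets lie in $B_{4nL}$, so
\[
\tau(B_{4nL})\ge c_nL^{n\eta}\quad\text{on }\mathcal F .
\]

By (\ref{apriori}), $\PP(\mathcal F)\le C_nL^{d-n\eta\theta}$. With (\ref{F}) this gives $\PP(\mathcal E)\le C_nL^{2d-n\eta\theta}$. Since $n$ is arbitrary, the lemma follows. \qed

\end{document}
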